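\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\ein}{\mathrm{In}}
\newcommand{\eout}{\mathrm{Out}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hCl}{\widehat{\mathcal{C}}_{\mathrm{lin}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vX}{\mathbf{X}}
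\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vZ}{\mathbf{Z}}

\begin{document}

\title{Secure Network Function Computation with Source Security:
The Linear Capacity and the Limits of Linear Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the computation of a linear function over a directed
acyclic network with $s$ source nodes, when any $r$ edges must reveal nothing
about the source messages. Guang, Bai and Yeung placed the capacity of this
model between $C_{\min}-r$ and a cut-set bound. We first sharpen their upper
bound by using one cut for each block of a partition of the source nodes. We
then determine the capacity of (vector-) linear codes exactly, for every
network, security level and finite field. It is a minimum over generalized
cuts that assign a subspace to each node. Together, the two results give the
capacity over all codes for every network with two source nodes, and for every
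model whose capacity is below $C_{\min}-r/2$. For every network, they also give
the largest security level that allows a positive rate. Finally, we show that
the formula does not extend to all codes in general. Over every finite field
there is a network on which nonlinear codes are strictly better than linear
ones, and in characteristic two this happens with three source nodes.
\end{abstract}

\section{Introduction}

In this paper, we consider the model of \emph{secure network function
computation} of Guang, Bai and Yeung~\cite{GBY}. The sink node $\rho$ of a
network $\mN$ has to recover, without error, a linear function $f$ of the
messages held by $s$ source nodes. A wiretapper reads $r$ edges of her choice
and must learn nothing about the messages. The largest rate at which this can
be done is the \emph{secure computing capacity} $\hC=\hC(\mN,f,r)$. In the
notation recalled in Section~\ref{sec:pre}, the main result of \cite{GBY} is
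\begin{equation}\label{eq:GBY}
C_{\min}-r\;\le\;\hC\;\le\;U_{\mathrm{GBY}}\triangleq
\min\big\{|C|-|W|:\ I_C\ne\emptyset,\ W\subseteq C,\ |W|\le r,\
D_W\subseteq I_C\big\}.
\end{equation}
That paper asks for codes of higher rate. In particular, it leaves open the
problem of finding a nontrivial lower bound when $r$ exceeds $C_{\min}$.

\subsection{Related Works}

With one source node, the model is the wiretap network of Cai and
Yeung~\cite{CY}. With no wiretapper, the capacity is $C_{\min}$, and it is
attained by reversing a multicast code \cite{KEHM,RD}. The lower bound in
\eqref{eq:GBY} combines these two constructions. In the resulting code the sink
node decodes the sum of all the keys, which costs $r$ units of rate.

Xu, Ge and Liu~\cite{XGL} proposed enlarging a cut set by a second edge set
that shields it from the remaining source nodes. Xu, Chen and Ge~\cite{XCG}
developed this idea for vector-linear target and security functions, and
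obtained an upper bound that improves on \eqref{eq:GBY} for some networks. Zhou
and Fu~\cite{ZF} gave upper bounds for general target and security functions.
The variant in which only the value of $f$ is protected is treated in
\cite{BGY}. To our knowledge, $C_{\min}-r$ has remained the best general lower
bound for the present model, and the capacity was unknown even for two source
nodes.

We use several ideas from other settings. Bounds indexed by partitions are
familiar from multiterminal key agreement~\cite{CN}, and our converse uses an
entropy inequality of Han's type~\cite{Han}. Our codes have generic
coefficients, as in \cite{KM}. Their analysis rests on the min-max theorem for
noncommutative rank \cite{FR,IQS}. Beating linear codes by mixing two
characteristics is an idea of Dougherty, Freiling and Zeger~\cite{DFZ}.

\subsection{Contributions and Organization of the Paper}

Our results are as follows.
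\begin{itemize}
\item We prove an upper bound on $\hC$ that contains the one in \eqref{eq:GBY}
(Theorem~\ref{thm:upper}). It shows that $\hC$ need not be an integer, even for
$r=1$.
\item We determine the capacity of linear codes for all networks, security
levels and fields (Theorem~\ref{thm:linear}). This is our main result, and it
replaces the lower bound in \eqref{eq:GBY} by the best one that linear codes
can give.
\item We determine $\hC$ itself when $s\le2$, and when $\hC<C_{\min}-r/2$
(Theorem~\ref{thm:exact}). For all networks, we characterize when $\hC>0$ and
when $\hC=C_{\min}-r$ (Corollaries~\ref{cor:positive} and~\ref{cor:tight}).
\item We show that linear codes do not always achieve $\hC$
(Theorem~\ref{thm:nonlinear}). For even $q$, they are optimal on all networks
with $s$ source nodes when $s\le2$, but not when $s=3$.
\end{itemize}
For $s\ge3$, outside the cases above, we bound $\hC$ within a factor of $s$ but
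do not determine it in general.

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:upper} contains the
upper bound, and Section~\ref{sec:linear} treats linear codes. The two are
compared in Section~\ref{sec:exact}. The nonlinear code is given in
Section~\ref{sec:nonlinear}, and Section~\ref{sec:concl} lists what remains
open.

\section{Preliminaries}\label{sec:pre}

\subsection{Model of Secure Network Function Computation}

We follow \cite{GBY}. A network $\mN$ is a finite directed acyclic multigraph
$(\mV,\mE)$ with source nodes $S=\{\sigma_1,\dots,\sigma_s\}$ and a sink node
$\rho\notin S$. The source nodes are the nodes without input edges, and every
node other than $\rho$ has a path to $\rho$. We write $e=(u,v)$ if $e$ has tail
$u$ and head $v$, and we fix a topological order $\prec$ on $\mE$. As shown in
\cite[Sec.~III]{GBY}, it suffices to treat the sum
$f(m_1,\dots,m_s)=\sum_im_i$ over $\Fq$.

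In an $(\ell,n)$ \emph{code}, $\sigma_i$ holds a uniform message
$\vM_i\in\Fq^\ell$ and a key $\vK_i$ that is uniform on some finite set. All
messages and keys are independent. Each edge $e$ carries $\vY_e\in\Fq^n$. This
is a function of $(\vM_i,\vK_i)$ if $\tail(e)=\sigma_i$, and of
$\vY_{\ein(\tail(e))}$ otherwise. The code is \emph{admissible} if it meets two
conditions:
\begin{itemize}
\item \emph{computability}: $\sum_i\vM_i$ is a function of $\vY_{\ein(\rho)}$;
\item \emph{security}: $\vY_W$ is independent of $\vM_S=(\vM_1,\dots,\vM_s)$
for each $W\in\mW_r\triangleq\{W\subseteq\mE:|W|\le r\}$.
\end{itemize}
The capacity $\hC$ is the supremum of $\ell/n$ over admissible codes, or $0$ if
there are none. A code is \emph{linear} if the keys are vectors over $\Fq$ and
all encoding maps are $\Fq$-linear. Restricting to linear codes, of all block
lengths, defines the \emph{linear capacity} $\hCl$. Entropies are taken to
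base~$q$.

\subsection{Cuts and Bundles}

Let $I\subseteq S$ and $C,W\subseteq\mE$. We say that $C$ \emph{separates $W$
from $I$} if every path that starts in $I$ and ends with an edge of $W$
contains an edge of $C$. For $W=\ein(\rho)$, we say that $C$ separates $\rho$
from $I$. Induction along $\prec$ gives the following fact.
\begin{itemize}
\item[(F)] If $C$ separates $\{e\}$ from $I$, then $\vY_e$ is a function of
$(\vY_{e'}:e'\in C,\ e'\preceq e)$ and the messages and keys of $S\setminus I$.
\end{itemize}
In \eqref{eq:GBY}, $I_C$ is the set of source nodes from which $C$ separates
$\rho$, $D_W$ is the set of source nodes having a path to an edge of $W$, and
$C_{\min}=\min\{|C|:I_C\ne\emptyset\}$.

In examples, a \emph{bundle of width $b$} consists of $b(r+1)$ parallel edges
leaving a source node. It delivers $b$ vectors of $\Fq^n$ privately: the source
node uses fresh keys to split each vector into $r+1$ additive shares. Any $r$
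shares are uniform and jointly independent of the messages and of all other
keys. Edges in bundles can therefore be ignored when we verify security.

\section{Upper Bound on the Secure Computing Capacity}\label{sec:upper}

\begin{defn}
A \emph{cut system with $k$ blocks} consists of a partition of $S$ into
nonempty sets $I_1,\dots,I_k$, edge sets $C_1,\dots,C_k$, and a wiretap set
$W\in\mW_r$ with $W\subseteq\bigcup_jC_j$, such that
\begin{enumerate}
\item $C_j$ separates $W$ from $I_j$ for every $j$; and
\item the number $d$ of indices $j$ for which $C_j$ separates $\rho$ from $I_j$
is positive.
\end{enumerate}
Its \emph{value} is $\big(\sum_j|C_j|-|W|\big)/d$. Let $U$ be the least value
of a cut system, and let $U_2$ be the least value of a cut system with at most
two blocks.
\end{defn}

\begin{thm}\label{thm:upper}
For every model $(\mN,f,r)$, we have $\hC\le U\le U_2\le U_{\mathrm{GBY}}$.
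\end{thm}

\begin{IEEEproof}
A pair $(W,C)$ as in \eqref{eq:GBY} gives the cut system $I_1=I_C$, $C_1=C$,
$I_2=S\setminus I_C$, $C_2=\emptyset$, where the second block is omitted if it
is empty. So only the first inequality needs proof.

Fix an admissible $(\ell,n)$ code and a cut system. Let $\vX_j$ collect the
messages and keys of $I_j$, and let $\vX_{-j}$ collect all the others. Let
$\vZ$ be the list of the $d$ sums $\sum_{\sigma_i\in I_j}\vM_i$ for which $C_j$
separates $\rho$ from $I_j$. By (F) and computability, $(\vZ,\vY_W)$ is a
function of $(\vY_{C_j},\vX_{-j})$ for every $j$. Using security first and the
independence of the $\vX_j$ next, we obtain
\begin{align}
d\ell+H(\vY_W)&=H(\vZ,\vY_W)
=\sum_{j=1}^kI(\vZ,\vY_W;\vX_j\mid\vX_1,\dots,\vX_{j-1})\nonumber\\
&\le\sum_{j=1}^kI(\vZ,\vY_W;\vX_j\mid\vX_{-j})
\le\sum_{j=1}^kH(\vY_{C_j}\mid\vX_{-j}).\label{eq:han}
\end{align}
Define
\[
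h(e)=H\big(\vY_e\mid\vY_{\{e'\in W:\,e'\prec e\}}\big),\qquad
h_j(e)=H\big(\vY_e\mid\vX_{-j},\vY_{\{e'\in C_j:\,e'\prec e\}}\big).
\]
By the chain rule, \eqref{eq:han} becomes
\[
d\ell\le\sum_{j=1}^k\sum_{e\in C_j}h_j(e)-\sum_{e\in W}h(e).
\]
By (F), the conditioning variables of $h_j(e)$ determine those of $h(e)$, so
$h_j(e)\le h(e)$. Every $e\in W$ belongs to some $C_j$, and hence $h(e)$
cancels one term of the double sum. This leaves $\sum_j|C_j|-|W|$ terms, each
at most $n$.
\end{IEEEproof}

\begin{example}\label{ex:half}
Let $s=3$ and $r=1$. For $1\le i<j\le3$, a node $v_{ij}$ receives bundles from
$\sigma_i$ and $\sigma_j$ and has a single edge $e_{ij}$ to $\rho$. One more
bundle joins $\sigma_3$ to $\rho$. All bundles have width $4$. Here
\eqref{eq:GBY} reads $1\le\hC\le2$. The cut system with singleton blocks and
\[
W=\{e_{12}\},\quad C_1=\{e_{12},e_{13}\},\quad C_2=\{e_{12},e_{23}\},\quad
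C_3=\emptyset
\]
has value $3/2$. For a matching $(3,2)$ code, let $\sigma_i$ ($i=1,2$) have
message $(a_i,b_i,c_i)$ and key $k_i$. Send $(a_1+a_2+k_1,\ b_1+b_2+k_2)$ on
$e_{12}$. On $e_{i3}$, send $(k_i,c_i)$ plus a one-time pad drawn by
$\sigma_3$. The message and the pads of $\sigma_3$ reach $\rho$ through their
bundle. Thus $\hC=3/2$, and no integer-valued bound is tight in general.
\end{example}

\begin{remark}
The case $k=2$ is close to the bound $|C\cup B|-r$ of \cite{XGL}, where $B$
separates a cut set $C$ from $S\setminus I_C$. For $r\le|C\cup B|$,
Theorem~\ref{thm:upper} gives that bound if $B\cap C=\emptyset$ and $C$ also
separates $B$ from $I_C$. Some such hypothesis is needed. Take $r=2$, bundles
$\sigma_1\to u$, $\sigma_2\to u$, $\sigma_1\to v$, $\sigma_2\to\rho$, and two
single edges, $B=\{(u,v)\}$ and $C=\{(v,\rho)\}$. Let the four bundles deliver
$k_1$, $k_2$, $m_1-k_1$ and $m_2-k_2$. Sending $k_1+k_2$ on $B$ and $m_1+k_2$
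on $C$ gives an admissible code of rate $1$, although $|C\cup B|=r$.
\end{remark}

\section{Linear Secure Network Coding}\label{sec:linear}

\subsection{The Linear Capacity}

Let $\one\in\Fq^s$ be the all-one vector, and let
$\varepsilon_1,\dots,\varepsilon_s$ be the standard basis. Put
$\Omega_{\sigma_i}=\{\lambda\in\Fq^s:\lambda_i=0\}$, and $\Omega_v=\Fq^s$ for
$v\notin S$.

\begin{defn}
A \emph{labeling} is a family $P=(P_v:v\in\mV)$ of subspaces of $\Fq^s$. The
\emph{cost} of an edge $e=(u,v)$ is
\[
c_P(e)=\dim(P_u+P_v)-\dim P_u=\dim\big(P_v/(P_u\cap P_v)\big).
\]
The edge is \emph{exposed} if $\one\in P_u+P_v$ and $\one\notin P_u$. Let
$c(P)$ be the total cost and $x(P)$ the number of exposed edges, and put
\[
\nu(P)=c(P)-\min\{r,x(P)\}.
\]
We call $P$ a \emph{subspace cut} if $P_v\subseteq\Omega_v$ for all $v$ and
$P_\rho\ne0$.
\end{defn}

An exposed edge has positive cost, so $\nu(P)\ge0$. For $s=1$, a subspace cut
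is an ordinary cut, and all edges crossing it are exposed.

\begin{thm}\label{thm:linear}
For every network $\mN$, security level $r$ and finite field $\Fq$,
\begin{equation}\label{eq:formula}
\hCl=\Psi\triangleq\min_{\text{\rm subspace cuts }P}\
\frac{c(P)-\min\{r,x(P)\}}{\dim P_\rho}.
\end{equation}
If $\Psi>0$, then some admissible linear code has rate exactly $\Psi$.
\end{thm}

The proof occupies the next three subsections.

\subsection{The Converse}

Fix an admissible linear $(\ell,n)$ code and a subspace cut $P$. For
$\lambda\in\Fq^s$, let $\vY_e(\lambda)$ be the vector carried by $e$ when each
input $(\vM_i,\vK_i)$ is multiplied by $\lambda_i$. It is linear in $\lambda$,
and $\vY_e(\one)=\vY_e$. For each edge $e=(u,v)$, choose a set $\Gamma_e$ of
$c_P(e)$ vectors that together with $P_u$ span $P_u+P_v$. If $e$ is exposed,
choose it so that $\one\in\Gamma_e$. Let
\[
\mathbf{T}=\big(\vY_e(\lambda):\ e\in\mE,\ \lambda\in\Gamma_e\big).
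\]

We claim that $\mathbf{T}$ determines $\vY_e(\lambda)$ for all $e=(u,v)$ and
$\lambda\in P_u+P_v$. We use induction along $\prec$. By linearity, it suffices
to consider $\lambda\in P_u$. If $u=\sigma_i$, then $\lambda_i=0$ and
$\vY_e(\lambda)=0$. Otherwise $\vY_e(\lambda)$ is a function of the vectors
$\vY_{e'}(\lambda)$, $e'\in\ein(u)$, which are determined by the induction
hypothesis.

Applying the decoder, we see that $\mathbf{T}$ determines
$\vZ=(\sum_i\lambda_i\vM_i:\lambda\in P_\rho)$. Let $W$ consist of
$\min\{r,x(P)\}$ exposed edges. Then $\vY_W$ makes up $|W|$ of the $c(P)$
entries of $\mathbf{T}$, and security gives
\[
\ell\dim P_\rho=H(\vZ)=H(\vZ\mid\vY_W)\le H(\mathbf{T}\mid\vY_W)\le n\,\nu(P).
\]
Hence $\hCl\le\Psi$.

\subsection{Code Construction}\label{sec:construction}

Let $\KK$ be the algebraic closure of $\Fq$. For a space $\mB$ of linear maps
and a subspace $T$ of their domain, write $\mB(T)=\sum_{B\in\mB}B(T)$. We use
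the following min-max theorem for noncommutative rank \cite{FR,IQS}.
\begin{quote}
\emph{Let $\mB$ be a linear space of $m\times m$ matrices over an infinite
field $\KK$, and let $\delta=\max_T(\dim T-\dim\mB(T))$. Then for some $t\ge1$,
the space $\mB\otimes\KK^{t\times t}$ contains a matrix of rank $t(m-\delta)$.}
\end{quote}

\begin{lemma}\label{lem:hall}
Let $\mB$ be a space of linear maps $\mathsf D\to\mathsf Z$ between
finite-dimensional $\Fq$-spaces. If $\dim\mB(T)\ge\dim T$ for all subspaces
$T\subseteq\mathsf D$, then for some $t\ge1$ the space
$\mB\otimes\KK^{t\times t}$ contains an injective map
$\mathsf D\otimes\KK^t\to\mathsf Z\otimes\KK^t$.
\end{lemma}

\begin{IEEEproof}
The hypothesis persists over $\KK$. Indeed, $\dim T-\dim\mB(T)$ is supermodular
in $T$, so it has a unique largest maximizer over $\KK$. This maximizer is
invariant under the Frobenius map, and is therefore defined over $\Fq$. Now
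append $\dim\mathsf Z-\dim\mathsf D\ge0$ zero columns to make the matrices
square. Then $\delta$ is the number of appended columns, and the quoted theorem
gives a map of rank $t\dim\mathsf D$.
\end{IEEEproof}

\medskip
Suppose that $\Psi>0$, and write $\Psi=\ell/n$ with positive integers $\ell,n$.
Put $o_v=n|\eout(v)|$ for $v\ne\rho$, and $o_\rho=\ell$. Call an edge set $W$
\emph{linked} if there are $|W|$ edge-disjoint paths that start in $S$ and
whose last edges are the edges of $W$.

Fix a linked $W\in\mW_r$. Let $\pi_e$ be the quotient map
$\Fq^s\to\Fq^s/\langle\one\rangle$ if $e\in W$, and the identity of $\Fq^s$
otherwise. Define
\[
\mathsf D=\bigoplus_{v\in\mV}\Omega_v\otimes\Fq^{o_v},\qquad
\mathsf Z=\bigoplus_{e\in\mE}\pi_e(\Fq^s)\otimes\Fq^n.
\]
For $\phi=(\phi_v)\in\mathsf D$ and $v\ne\rho$, we split $\phi_v$ into blocks
$\phi_e\in\Omega_v\otimes\Fq^n$, $e\in\eout(v)$. Let $\mB_W$ be the space of
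all maps $\mathsf D\to\mathsf Z$ of the form
\begin{equation}\label{eq:pencil}
\phi\longmapsto\Big(a\,(\pi_e\otimes I)\phi_e-(\pi_e\otimes A_e)\phi_{\head(e)}
:\ e\in\mE\Big),
\end{equation}
where $a\in\Fq$ and each $A_e$ is an $n\times o_{\head(e)}$ matrix over $\Fq$.

\begin{lemma}\label{lem:expand}
For every subspace $T\subseteq\mathsf D$, we have $\dim\mB_W(T)\ge\dim T$.
\end{lemma}

\begin{IEEEproof}
Let $P_v\subseteq\Omega_v$ be spanned by the vectors $(I\otimes\alpha)\phi_v$,
where $\phi\in T$ and $\alpha$ is a linear functional on $\Fq^{o_v}$. Then
$T\subseteq T'\triangleq\bigoplus_vP_v\otimes\Fq^{o_v}$. Take $a=0$ in
\eqref{eq:pencil}, and let a single $A_e$ be nonzero and of rank one. These
maps show that $\mB_W(T)$ contains
\[
Z'\triangleq\bigoplus_{e\in\mE}\pi_e(P_{\head(e)})\otimes\Fq^n.
\]
Let $B_0$ be the map with $a=1$ and all $A_e=0$. Passing from $T$ to $T'$
increases $\dim(Z'+B_0T)$ by at most $\dim T'-\dim T$. Therefore
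\begin{align*}
\dim\mB_W(T)-\dim T&\ge\dim(Z'+B_0T')-\dim T'\\
&=n\sum_{e=(u,v)}\big(\dim\pi_e(P_u+P_v)-\dim P_u\big)-\ell\dim P_\rho\\
&=n\big(c(P)-|W_P|\big)-\ell\dim P_\rho,
\end{align*}
where $W_P=\{e=(u,v)\in W:\one\in P_u+P_v\}$.

Since $W$ is linked, there are edge-disjoint paths from $S$ ending in the edges
of $W_P$. On each of them, take the first edge $(u,v)$ with $\one\in P_u+P_v$.
Then $\one\notin P_u$: either $u$ is a source node and $\one\notin\Omega_u$, or
$\one\in P_u$ would make the preceding edge qualify. So each path contains an
exposed edge, and $|W_P|\le\min\{r,x(P)\}$. The last displayed expression is
thus at least $n\,\nu(P)-\ell\dim P_\rho$. This is nonnegative, by the
definition of $\Psi$ if $P_\rho\ne0$ and by $\nu(P)\ge0$ otherwise.
\end{IEEEproof}

\medskip
We now describe the code. For an integer $t\ge1$, assign to each edge $e$ an
$nt\times o_{\head(e)}t$ matrix $A_e$ over $\KK$. Edges carry row vectors
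$y_e\in\KK^{nt}$. The source node $\sigma_i$ emits an arbitrary vector
$x_i=(y_e:e\in\eout(\sigma_i))$. Every other node $v$ forms
$\sum_{e\in\ein(v)}y_eA_e$. An intermediate node splits this vector among its
output edges, and $\rho$ takes it as its output $z$. Thus
\[
z=\sum_{i=1}^sx_iF_i,\qquad y_e=\sum_{i=1}^sx_iG_{i,e},
\]
where the entries of $F_i$ and $G_{i,e}$ are polynomials in the entries of the
local matrices. Consider the linear map
\[
\Phi_W:\ (x_1,\dots,x_s)\longmapsto
\big(x_1F_1,\ \dots,\ x_sF_s,\ (y_e:e\in W)\big).
\]

\begin{lemma}\label{lem:onto}
There are $t\ge1$ and matrices $A_e$ over a finite extension of $\Fq$ such that
$\Phi_W$ is surjective for every linked $W\in\mW_r$.
\end{lemma}

\begin{IEEEproof}
First fix $W$. By Lemmas~\ref{lem:hall} and~\ref{lem:expand}, some
$\mB_W\otimes\KK^{t\times t}$ contains an injective map. Elements of this space
have the form \eqref{eq:pencil}, with a $t\times t$ matrix $L$ in place of $a$
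and with $A_e$ of size $nt\times o_{\head(e)}t$. Injectivity is a Zariski-open
condition, so we may take $L$ invertible. After composing with
$I\otimes L^{-1}$, we may take $L=I$. We use the resulting $A_e$ as the local
matrices.

Consider a linear functional that vanishes on the image of $\Phi_W$. It is
given by column vectors $\mu_1,\dots,\mu_s$ and $\gamma_e$, $e\in W$, such that
\begin{equation}\label{eq:annih}
F_i\mu_i+\sum_{e\in W}G_{i,e}\gamma_e=0,\qquad 1\le i\le s.
\end{equation}
Put $\gamma_e=0$ for $e\notin W$. For each $i$, define in reverse topological
order
\[
\phi_{\rho,i}=\mu_i,\qquad\phi_{e,i}=A_e\,\phi_{\head(e),i}+\gamma_e,
\]
where $\phi_{v,i}$ for $v\ne\rho$ is the stack of the columns $\phi_{e,i}$,
$e\in\eout(v)$. Expanding the recursion over paths shows that
$\phi_{\sigma_i,i}$ is the left side of \eqref{eq:annih}, so it is zero. Hence
the tensors $\phi_v=\sum_i\varepsilon_i\otimes\phi_{v,i}$ form an element
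$\phi$ of $\mathsf D\otimes\KK^t$. For every edge $e$,
\[
(\pi_e\otimes I)\phi_e-(\pi_e\otimes A_e)\phi_{\head(e)}
=\pi_e(\one)\otimes\gamma_e=0.
\]
Injectivity gives $\phi=0$, and so all $\mu_i$ and $\gamma_e$ vanish. Thus
$\Phi_W$ is surjective.

Running copies of a code in parallel replaces $t$ by any multiple of it. So one
value of $t$ serves all linked $W\in\mW_r$. For each such $W$, some maximal
minor of $\Phi_W$ is a nonzero polynomial in the entries of the $A_e$. Since
$\KK$ is infinite, there is a point at which none of these polynomials
vanishes. Its coordinates lie in a finite extension of $\Fq$.
\end{IEEEproof}

\medskip
Fix matrices as in Lemma~\ref{lem:onto}, over $\mathbb F=\mathbb F_{q^m}$ say.
Since $\emptyset$ is linked, each $F_i$ has a left inverse $R_i$. Let the rows
of $N_i$ be a basis of the left kernel of $F_i$. With
$\vM_i\in\mathbb F^{\ell t}$ and a uniform key $\vK_i$ over $\mathbb F$, the
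source node $\sigma_i$ emits
\[
x_i=\vM_iR_i+\vK_iN_i.
\]
Viewed over $\Fq$, this is a linear $(\ell tm,ntm)$ code of rate $\Psi$.

\subsection{Verification of the Computability and Security Conditions}

We have $x_iF_i=\vM_i$, so $z=\sum_i\vM_i$. This is computability.

The vector $(x_1,\dots,x_s)$ is uniform. If $W\in\mW_r$ is linked, then
$(\vM_S,\vY_W)$ is its image under the surjection $\Phi_W$, and is uniform too.
Hence $\vY_W$ is independent of $\vM_S$.

For an arbitrary $W\in\mW_r$, let $W'$ be a smallest edge set separating $W$
from $S$. Then $|W'|\le r$, and $\vY_W$ is a function of $\vY_{W'}$ by (F). By
Menger's theorem, there are $|W'|$ edge-disjoint paths from $S$ that end in
edges of $W$. Each of them contains exactly one edge of $W'$, so $W'$ is
linked. Security for $W$ now follows from security for $W'$. This completes the
proof of Theorem~\ref{thm:linear}.

\section{Characterizations of the Secure Computing Capacity}\label{sec:exact}

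\subsection{Comparison of the Bounds}

So far we know that $\Psi\le\hC\le U\le U_2$. The next lemma turns a subspace
cut into a cut system.

\begin{lemma}\label{lem:round}
Every subspace cut $P$ satisfies $U_2\le\nu(P)$. If $s\le2$, it satisfies
$U_2\le\nu(P)/\dim P_\rho$.
\end{lemma}

\begin{IEEEproof}
For a labeling $P$, put $\bar P_v=P_v+\langle\one\rangle$. Passing to $\bar P$
lowers the cost of each exposed edge by one and preserves all other costs.
Hence
\[
\nu(P)=\max\{c(P)-r,\ c(\bar P)\}.
\]
We shall modify $P$ without increasing $c(P)$ or $c(\bar P)$.

If $s\le2$, let $Q=\Fq^s$. Otherwise let $Q=\langle\lambda,\one\rangle$ for a
nonzero $\lambda\in P_\rho$. Replace each $P_v$ by $P_v\cap Q$. Since
$\one\in Q$, this replaces $\bar P_v$ by $\bar P_v\cap Q$. No cost increases,
because $(P_v\cap Q)/(P_u\cap P_v\cap Q)$ embeds in $P_v/(P_u\cap P_v)$, and
likewise for $\bar P$. It now suffices to prove $U_2\le\nu(P)/\dim P_\rho$ for
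subspace cuts whose labels lie in $Q$.

Suppose that $P_\rho=\langle\one\rangle$. As in the proof of
Lemma~\ref{lem:expand}, every path from $S$ to $\rho$ contains an exposed edge.
Let $I_1=S$, let $C_1$ be the set of exposed edges, and let $W$ consist of
$\min\{r,x(P)\}$ of them. This cut system has value at most $\nu(P)$.

Now suppose that $P_\rho\ne\langle\one\rangle$, so that $\dim Q=2$. The
subspaces $L_i=Q\cap\Omega_{\sigma_i}$ are lines different from
$\langle\one\rangle$. Their intersection is zero, so we may assume that
$L_1\ne L_2$. We make three changes, all of which preserve $\dim P_\rho$. The
result need only be a labeling.
\begin{enumerate}
\item Enlarge each $P_{\sigma_i}$ to $L_i$. No cost increases, since source
nodes have no input edges.
\item Replace every label that is a line other than $L_1$ and
$\langle\one\rangle$ by $L_2$. This preserves $\bar P$ and increases no cost.
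\item Let $R$ be the set of nodes labeled $\langle\one\rangle$. It contains
neither $\rho$ nor a source node. Let $\alpha$ count the edges into $R$ from
nodes labeled $0$, and let $\beta$ count the edges from $R$ to nodes labeled
$Q$. Relabeling all of $R$ by $0$ preserves $\bar P$ and adds at most
$\beta-\alpha$ to $c(P)$. Relabeling all of $R$ by $Q$ adds at most
$\alpha-\beta$ to each of $c(P)$ and $c(\bar P)$. Do the former if
$\beta\le\alpha$, and the latter otherwise.
\end{enumerate}

All labels now belong to $\{0,L_1,L_2,Q\}$. For $j=1,2$, let
$V_j=\{v:P_v\subseteq L_j\}$, let $I_j=S\cap V_j$, and let $C_j$ be the set of
edges leaving $V_j$. Then $I_1,I_2$ partition $S$, and
\[
c(P)=|C_1|+|C_2|,\qquad\dim P_\rho=|\{j:\rho\notin V_j\}|.
\]
An exposed edge has positive cost, so it lies in $C_1\cup C_2$. It does not
have both ends in the same $V_j$, because $\one\notin L_j$. So $C_j$ separates
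it from $I_j$ for both $j$. Taking $W$ to be $\min\{r,x(P)\}$ exposed edges
gives a cut system of value at most $\nu(P)/\dim P_\rho$.
\end{IEEEproof}

\begin{thm}\label{thm:exact}
If $s\le2$, then $\hC=\hCl=U_2$. For every $s$,
\begin{equation}\label{eq:sandwich}
\max\Big\{\frac{U_2}{s},\ \min\Big\{U_2,\ C_{\min}-\frac r2\Big\}\Big\}
\le\hCl\le\hC\le U_2.
\end{equation}
In particular, $\hC=\hCl=U_2$ whenever $U_2\le C_{\min}-r/2$ or
$\hC<C_{\min}-r/2$.
\end{thm}

\begin{IEEEproof}
Let $P$ attain the minimum in \eqref{eq:formula}. Lemma~\ref{lem:round} gives
$\Psi\ge U_2/s$ in all cases, and $\Psi\ge U_2$ if $s\le2$ or $\dim P_\rho=1$.
Linear codes achieve $C_{\min}$ at security level $0$ \cite{RD,GBY}, so
Theorem~\ref{thm:linear} with $r=0$ gives $c(P)\ge C_{\min}\dim P_\rho$. If
$\dim P_\rho\ge2$, it follows that $\Psi\ge C_{\min}-r/2$. All the assertions
now follow from Theorems~\ref{thm:upper} and~\ref{thm:linear}.
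\end{IEEEproof}

\medskip
For a node set $A$, let $\partial A$ denote the set of edges leaving $A$.

\begin{cor}\label{cor:positive}
Let $r^*$ be the minimum of $|\partial A|+|\partial B|$ over all disjoint
$A,B\subseteq\mV$ with $S\subseteq A\cup B$, $A\cap S\ne\emptyset$ and
$\rho\notin A$. If $r\ge r^*$, then $\hC=0$. If $r<r^*$, then
$\hC\ge\hCl\ge1/s$.
\end{cor}

\begin{IEEEproof}
Suppose that $r\ge r^*$, and take a minimizing pair $(A,B)$. We may assume that
$B=\emptyset$ if $B\cap S=\emptyset$. The blocks $S\cap A$ and $S\cap B$, the
cuts $\partial A$ and $\partial B$, and $W=\partial A\cup\partial B$ form a cut
system of value $0$, where an empty block is omitted.

Conversely, suppose that $\hCl<1/s$. Then $\hCl=0$ by \eqref{eq:formula}, and
$U_2=0$ by \eqref{eq:sandwich}. Take a cut system of value $0$, putting
$I_2=\emptyset$ and $C_2=\emptyset$ if it has one block. Then $W$ is the
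disjoint union of $C_1$ and $C_2$, and we may assume that $C_1$ separates
$\rho$ from $I_1$. Let $V_j$ consist of $I_j$ and the nodes reachable from it
without using $C_j$. Then $\partial V_j\subseteq C_j$ and $\rho\notin V_1$. If
$v\in V_1\cap V_2$, a path from $v$ to $\rho$ must meet $C_1$. Its first edge
in $W$ then lies in both $C_1$ and $C_2$, since $C_j$ separates $W$ from $I_j$.
This is impossible. So $V_1$ and $V_2$ are disjoint, and $r^*\le|W|\le r$.
\end{IEEEproof}

\begin{cor}\label{cor:tight}
Let $1\le r\le C_{\min}$. Then $\hC=C_{\min}-r$ if and only if
$U_{\mathrm{GBY}}=C_{\min}-r$. In all other cases, $\hCl\ge C_{\min}-r+1/2$.
\end{cor}

\begin{IEEEproof}
Consider a cut system with at most two blocks. If $d=2$, its value is at least
$C_{\min}-r/2$. If $d=1$, say with $C_1$ separating $\rho$ from $I_1$, its
value is an integer that is at least $C_{\min}-r$. Equality forces
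$|C_1|=C_{\min}$, $|W|=r$, and $C_2$ empty or absent. In that case
$D_W\subseteq I_1\subseteq I_{C_1}$, so $U_{\mathrm{GBY}}=C_{\min}-r$. Now
apply \eqref{eq:GBY} and \eqref{eq:sandwich}.
\end{IEEEproof}

\subsection{Computing the Capacity}

\begin{cor}
For fixed $q$ and $r$, the linear capacity can be computed in deterministic
polynomial time. If $r$ is part of the input, then computing $\hC$ or $\hCl$ is
NP-hard, already for $s=2$.
\end{cor}

\begin{IEEEproof}
By Section~\ref{sec:linear}, $\hCl\ge\ell/n$ holds exactly when the spaces
$\mB_W$ built from $(\ell,n)$ satisfy the conclusion of Lemma~\ref{lem:expand}
for all linked $W\in\mW_r$. The algorithm of \cite{IQS} tests this in
polynomial time for each $W$. By \eqref{eq:formula}, only $n\le s$ and
$\ell\le s|\mE|$ need to be tried.

For hardness, we adapt Wood's reduction for network interdiction~\cite{Wood}.
Let $k\ge4$, let $\Gamma$ be a simple graph with $m\ge\binom k2$ edges, and put
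$r=m-\binom k2$. Create a node $u_g$ for each edge $g$ of $\Gamma$ and a node
$v_w$ for each vertex $w$. Add single edges $(\sigma_1,u_g)$ and $(v_w,\rho)$.
Add $r+2k+1$ parallel copies of $(\sigma_2,\rho)$, of each $(\sigma_2,v_w)$,
and of each $(u_g,v_w)$ with $w\in g$. We claim that $U_2\le k$ exactly when
$\Gamma$ has a $k$-clique.

Given a $k$-clique $K$, take $W=\{(\sigma_1,u_g):g\not\subseteq K\}$,
$C_1=W\cup\{(v_w,\rho):w\in K\}$ and $C_2=\emptyset$, with $I_j=\{\sigma_j\}$.
The value is $k$.

Conversely, a cut system of value at most $k$ has $\sum_j|C_j|\le r+2k$, so no
$C_j$ contains all copies of a repeated edge. Hence $d=1$, and we may write
$I_j=\{\sigma_j\}$ with $C_1$ separating $\rho$ from $\sigma_1$. Let
$K=\{w:(v_w,\rho)\in C_1\}$, and let $m_K$ count the edges of $\Gamma$ inside
$K$. Any edge $(v_w,\rho)$ in $W$ lies in $C_2$, so the value is at least
$|K|$. Moreover, $C_1$ contains $(\sigma_1,u_g)$ whenever $g\not\subseteq K$,
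so the value is at least $|K|+m-m_K-r$. Thus $|K|\le k$ and
$m_K-|K|\ge\binom k2-k$. As $k\ge4$, the set $K$ is a $k$-clique.
Theorem~\ref{thm:exact} completes the proof.
\end{IEEEproof}

\section{Insufficiency of Linear Secure Network Codes}\label{sec:nonlinear}

Theorem~\ref{thm:exact} suggests that \eqref{eq:formula} might equal $\hC$ for
every model. We now disprove this.

\begin{thm}\label{thm:nonlinear}
Let $\Fq$ have characteristic $p$. There is a network with $s=p+1$ source nodes
on which, at security level $r=2p+1$,
\[
\hCl\le p+1-\frac1p\qquad\text{and}\qquad\hC=p+1.
\]
\end{thm}

\subsection{The Network and the Linear Bound}

The intermediate nodes are $u$, $v$, and $a_i,b_i$ for $1\le i\le s$. The
single edges are
\[
e_0=(u,v),\qquad(v,a_i),\qquad e_i=(b_i,a_i),\qquad e_i'=(a_i,\rho)
\qquad(1\le i\le s).
\]
Each $\sigma_j$ has bundles to $u$, to $a_j$, and to every $b_i$ with $i\ne j$.
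In addition, $\sigma_s$ has a bundle to $\rho$. All bundles have width $s$. The
edges $e_1',\dots,e_s'$ separate $\rho$ from $\sigma_1$, so $\hC\le s$.

Consider the subspace cut with $P_{\sigma_j}=\Omega_{\sigma_j}$ and
\[
P_u=0,\quad P_v=\Big\{\lambda:\sum_j\lambda_j=0\Big\},\quad
P_{b_i}=\langle\varepsilon_i\rangle,\quad
P_{a_i}=\langle\one-\varepsilon_i\rangle,\quad P_\rho=\Omega_{\sigma_s}.
\]
Since $s-1=0$ in $\Fq$, we have $P_{a_i}\subseteq P_v$ and $\one\notin P_v$.
The bundles and the edges $(v,a_i)$ have cost zero. The other edges are as
follows.
\begin{center}
\begin{tabular}{c|cccc}
edge & $e_0$ & $e_1,\dots,e_s$ & $e_1',\dots,e_{s-1}'$ & $e_s'$\\ \hline
cost of each & $p$ & $1$ & $p$ & $p-1$\\
exposed & no & yes & yes & no
\end{tabular}
\end{center}
Thus $c(P)=p^2+3p$, $x(P)=2p+1=r$ and $\dim P_\rho=p$.
Theorem~\ref{thm:linear} gives $\hCl\le p+1-1/p$.

\subsection{A Nonlinear Code}

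The code adds messages in characteristic $p$, but encrypts them modulo an
integer prime to $p$. Let $t\ge1$ and $N=2q^t+1$. Identify $\Fq^t$, as a set,
with $\{0,\dots,q^t-1\}$. For $w\in\Fq^t$, $R\in\{0,1\}$ and
$\xi\in\{0,\dots,N-1\}$, define in integer arithmetic
\[
\psi(w,R,\xi)=\Big\lfloor\frac{(2w+R)N+\xi}{2q^t}\Big\rfloor
\in\{0,\dots,N-1\}=\ZZ_N.
\]
This map has two properties.
\begin{itemize}
\item[(a)] If $(w,R,\xi)$ is uniform, then so is $\psi(w,R,\xi)$. Indeed, the
numerator is then uniform on $\{0,\dots,2q^tN-1\}$.
\item[(b)] The values $\psi(w,R,\xi)$ and $R$ determine $w$. Indeed, for a
given $R$, distinct values of $w$ give numerators that differ by at least
$N+1>2q^t$.
\end{itemize}

Let $\ell=st$ and $n=t+s+2$. Write $\vM_j=(M_{j,1},\dots,M_{j,s})$ with
$M_{j,i}\in\Fq^t$. The following keys are drawn uniformly and independently.
Each $\sigma_j$ draws $K_j\in\ZZ_N$ and $B_{j,1},\dots,B_{j,s}\in\ZZ_2$. The
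node $\sigma_s$ draws $Z_1,\dots,Z_s\in\Fq^t$. For each $i$, one source node
other than $\sigma_i$ draws $\xi_i\in\{0,\dots,N-1\}$. Put $T_{j,i}=M_{j,i}$
for $j<s$ and $T_{s,i}=M_{s,i}+Z_i$, and let
\[
K=\sum_jK_j,\qquad B_i=\sum_jB_{j,i},\qquad R_i=\sum_{j\ne i}B_{j,i},\qquad
w_i=\sum_{j\ne i}T_{j,i}.
\]

Through its bundles, $\sigma_j$ delivers $(K_j,B_{j,1},\dots,B_{j,s})$ to $u$.
It delivers $(K_j,B_{j,i},T_{j,i})$ to $b_i$ if $i\ne j$, and to $a_i$ if
$i=j$. Each $\xi_i$ is delivered to $b_i$, and $Z_1,\dots,Z_s$ are delivered to
$\rho$. The single edges carry
\begin{align*}
e_0\text{ and }(v,a_i):&\quad(K,B_1,\dots,B_s),\\
e_i:&\quad\psi(w_i,R_i,\xi_i)+(K-K_i)\in\ZZ_N,\\
e_i':&\quad w_i+T_{i,i}=\sum_jM_{j,i}+Z_i\in\Fq^t.
\end{align*}
Since $2^sN\le q^n$ and $s\ge3$, these values fit on the single edges and the
deliveries fit in the bundles.

\subsection{Verification of the Computability and Security Conditions}

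The node $b_i$ knows $w_i$, $R_i$, $\xi_i$ and $K-K_i=\sum_{j\ne i}K_j$, so it
can form $\vY_{e_i}$. The node $a_i$ knows $K-K_i$ and $R_i=B_i-B_{i,i}$, so it
recovers $w_i$ by (b). The sink node subtracts $Z_i$ from $\vY_{e_i'}$ for each
$i$. This proves computability.

For security, fix the messages. The $5s$ variables $K_j,Z_j,\xi_j,B_j,R_j$ are
independent and uniform, and they determine the values on all single edges. A
wiretap set has at most $r=2s-1$ edges, so it misses one of the $2s$ disjoint
sets
\[
\{e_0\}\cup\eout(v),\quad\{e_1\},\dots,\{e_s\},\quad
\{e_1'\},\dots,\{e_{s-1}'\}.
\]
We give the wiretapper all single edges outside that set, listing the repeated
value $(K,B_1,\dots,B_s)$ only once. We show that her view is uniform. The
tuple $(B_j,\vY_{e_j'}:1\le j\le s)$ is uniform and does not involve
$K_1,\dots,K_s$.

\emph{Case 1: she misses $\{e_0\}\cup\eout(v)$.} The map
$(K_j)_j\mapsto(K-K_j)_j$ has determinant $\pm(s-1)=\pm p$, which is a unit of
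$\ZZ_N$. So $(\vY_{e_1},\dots,\vY_{e_s})$ is uniform given all variables other
than $K_1,\dots,K_s$. Hence the view is uniform.

\emph{Case 2: she misses $e_i$.} The map
$(K_j)_j\mapsto\big(K,(K-K_j)_{j\ne i}\big)$ is a bijection of $\ZZ_N^s$, and
the same argument applies.

\emph{Case 3: she misses $e_i'$ with $i<s$.} The variables $Z_i,R_i,\xi_i$
enter her view only through $\vY_{e_i}$. Since $i\ne s$, the value $w_i$ is
$Z_i$ plus a constant. By (a), $\vY_{e_i}$ is uniform and independent of the
rest of the view. The rest is uniform by Case~2.

In each case, the distribution of the view does not depend on the messages. The
code is therefore admissible, with zero error and perfect secrecy. Its rate
$st/(t+s+2)$ tends to $s$ as $t\to\infty$. This proves
Theorem~\ref{thm:nonlinear}.

\begin{remark}
Consider the same network over a field of characteristic other than $p$. Take
the $K_j$ in that field, and send $w_i+K-K_i$ on $e_i$. The same three cases
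show that this linear code is admissible, with rate $p+1$. So the linear
capacity depends on the characteristic, and no formula in terms of the graph
and $r$ alone can replace \eqref{eq:formula}.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have determined the linear capacity for computing a linear function under
source security. Together with a new upper bound, this gives the capacity over
all codes for two source nodes and in the range below $C_{\min}-r/2$. It also
gives the maximum security level of every network. Nonlinear codes can exceed
the linear capacity, already with three source nodes.

The value of $\hC$ remains open in general when $s\ge3$ and
$U_2>\max\{0,C_{\min}-r/2\}$. We also do not know whether $\hC/\hCl$, which is
at most $s$, is bounded by an absolute constant, or whether three source nodes
suffice for a gap in odd characteristic.

\end{document}
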